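\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem}
\usepackage{algorithm,algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}
\allowdisplaybreaks

\title{A Moving-Center Method with Optimal Communication and Subgradient
Complexity for Decentralized Weakly Convex Optimization}
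\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the communication complexity of decentralized nonsmooth weakly
convex optimization on static and on time-varying networks. The goal is a point
at which the Moreau-envelope gradient of the average objective has norm at most
$\eps$. Existing methods use order $\eps^{-4}$ communication rounds. We give a
method that combines local subgradient steps, a damped multiplier, and a
proximal center that moves in every iteration. It uses
$O(\sqrt\chi\,\rho\zeta\Delta\eps^{-3})$ rounds on static networks and
$O(\chi\rho\zeta\Delta\eps^{-3})$ rounds on time-varying networks, together with
$O(\rho G^2\Delta\eps^{-4})$ stochastic subgradient steps. Here $\chi$ is the
network condition number, $\rho$ is the weak convexity modulus, $\Delta$ is the
initial gap, $\zeta$ bounds the dissimilarity of the local objectives, and $G$
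bounds their nonsmoothness and noise. For Lipschitz objectives, $\zeta$ and $G$
are of the order of the Lipschitz constant. We prove that all three bounds are
optimal up to universal constants. The lower bounds apply to arbitrary randomized
algorithms with exact oracles and messages of unlimited size. The communication
lower bounds persist when the nodes have exact proximal oracles.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the decentralized problem
\begin{equation}\tag{P}\label{eq:P}
\min_{x\in X}\ f(x):=\frac1n\sum_{i=1}^n f_i(x),
\end{equation}
where $X\subseteq\R^d$ is closed and convex and $f_i$ is accessible only to node
$i$ of a communication network. Each $f_i$ may be nonsmooth and nonconvex, but it
is $\rho$-weakly convex: $f_i+\frac\rho2\norm{\cdot}^2$ is convex. This class
contains every composition of a convex Lipschitz loss with a map that has a
Lipschitz Jacobian. Robust phase retrieval and blind deconvolution are standard
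examples~\cite{DD19}.

The usual stationarity measure for \eqref{eq:P} is the gradient of a Moreau
envelope of $f$; see Section~\ref{sec:prelim}. We count two resources. In a
\emph{communication round}, nodes exchange messages with their current neighbors.
In a \emph{computation step}, each node calls its own oracle once. The network
enters through its condition number $\chi\ge1$.

\paragraph{Related work.}
The nonsmooth \emph{convex} case is well understood. On static networks, accuracy
$\eps$ costs $\Theta(\sqrt\chi\,\eps^{-1})$ rounds and $\Theta(\eps^{-2})$
computation steps~\cite{AS15,LLZ20,Scaman18}. On time-varying networks, $\chi$
replaces $\sqrt\chi$~\cite{Kovalev24}. In the \emph{smooth} nonconvex case on
static networks, order $\sqrt\chi\,\eps^{-2}$ rounds are necessary and, up to
logarithms, sufficient~\cite{LDS21,SH19}.

For nonsmooth weakly convex objectives, Davis and Drusvyatskiy~\cite{DD19} proved
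an $O(\eps^{-4})$ bound for the centralized stochastic subgradient method. Chen,
Garcia, and Shahrampour~\cite{CGS22} obtained this exponent over networks. Their
method communicates after each subgradient, so it also uses order $\eps^{-4}$
rounds. A more recent line of work treats general Lipschitz objectives and
$(\delta,\eps)$-Goldstein stationarity~\cite{CCGL26,SS24,Wan26}. Its best
dimension-free guarantee is $\widetilde O(\sqrt\chi\,\delta^{-1}\eps^{-3})$
rounds~\cite{Wan26}. For $X=\R^d$, a Moreau gradient of norm $\eps$ implies
$(\eps/(2\rho),\eps)$-Goldstein stationarity, and for this weaker target the
guarantee is again of order $\eps^{-4}$. We are aware of no dimension-free bound
for \eqref{eq:P} with fewer rounds, and of no communication lower bound beyond the
one inherited from smooth problems.

The exponent $3$ does occur in centralized problems with more structure. Examples
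are composite minimization~\cite{BW21,DP19} and smooth nonconvex--concave minimax
optimization, where it is optimal~\cite{PZL26,WGY26,ZXS26}. It is also the exponent
one would guess from placing a convex decentralized solver inside a proximal-point
loop. The minimax results do not cover \eqref{eq:P}, however. Their algorithms
need a smooth objective and a fixed coupling. Their lower bounds place the
difficulty in a specially designed dual part of the objective, while the consensus
Lagrangian has a known bilinear coupling.

The following question has therefore remained open.
\begin{quote}
\emph{How many communication rounds does \eqref{eq:P} require, and can this number
be attained without extra subgradient evaluations?}
\end{quote}

\paragraph{Our contributions.}
We answer both parts up to universal constants. The parameters $\zeta\le G$ are
defined in Assumption~\ref{ass:f}.
\begin{enumerate}[leftmargin=*]
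\item We introduce Moving-Center Sliding (MCS). It needs
$O(\sqrt\chi\,\rho\zeta\Delta\eps^{-3})$ rounds on static networks,
$O(\chi\rho\zeta\Delta\eps^{-3})$ rounds on time-varying networks, and
$O(\rho G^2\Delta\eps^{-4})$ computation steps (Theorem~\ref{thm:main}). It allows
constraints and stochastic subgradients. It has no restarts, and the bounds
contain no logarithms and no explicit dependence on $n$ or $d$.
\item We prove matching communication lower bounds for both network types
(Theorem~\ref{thm:lb-com}). They need no span or zero-respecting restriction and
allow proximal oracles.
\item We show that the number of computation steps cannot be reduced either,
whatever the number of nodes and rounds (Theorem~\ref{thm:lb-orc}). Thus one method
is optimal for both resources.
\item For the classical class of $L_f$-Lipschitz weakly convex objectives, the upper
bounds hold with $\zeta=G=2L_f$. They are optimal within that smaller class whenever
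$\Delta\le L_f^2/\rho$ (Corollary~\ref{cor:lip}).
\end{enumerate}

\begin{table}[ht]
\centering\small
\caption{Complexity bounds for \eqref{eq:P}. The first row suppresses problem and
network constants. The second suppresses problem constants and concerns
$(\eps/(2\rho),\eps)$-Goldstein stationarity; that method does not assume weak
convexity.}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lccc@{}}
\toprule
Method & Rounds, static & Rounds, time-varying & Computation steps\\
\midrule
Subgradient~\cite{CGS22} & $O(\eps^{-4})$ & $O(\eps^{-4})$ & $O(\eps^{-4})$\\
Online conversion~\cite{Wan26} & $\widetilde O(\sqrt\chi\,\eps^{-4})$ & --- &
$O(\eps^{-4})$\\
\textbf{MCS} & $O(\sqrt\chi\,\rho\zeta\Delta\eps^{-3})$ &
$O(\chi\rho\zeta\Delta\eps^{-3})$ & $O(\rho G^2\Delta\eps^{-4})$\\
\midrule
\textbf{Lower bounds} & $\Omega(\sqrt\chi\,\rho\zeta\Delta\eps^{-3})$ &
$\Omega(\chi\rho\zeta\Delta\eps^{-3})$ & $\Omega(\rho G^2\Delta\eps^{-4})$\\
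\bottomrule
\end{tabular}
\end{table}

\paragraph{Technical overview.}
Our starting point is an idea of Zhang, Xu, and So~\cite{ZXS26} for smooth minimax
problems. One regularizes both variables and moves the proximal center after every
primal--dual step. The descent inequality for the regularized envelope then
contains a negative multiple of the squared center displacement, and this term pays
for the motion of the saddle point. Moving centers and damped multipliers
themselves are older~\cite{HH19,ZL20}.

We apply this idea to the consensus Lagrangian, with $\zeta$ in the role of the dual
diameter. The residual-based tracking energy of~\cite{ZXS26} relies on smoothness,
so we need a different iteration and a different energy. Local work follows the
sliding principle of~\cite{LLZ20}. Inexact averaging is corrected by error feedback,
a device used for time-varying networks in~\cite{Kovalev24,Kovalev21}. All network
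errors then lie in the disagreement subspace, where the local steps dissipate enough
energy to absorb them. This is why averaging to constant accuracy suffices.

The hard instances insert a delay block between consecutive nonconvex gates, as
in~\cite{LTZJ21,ZXS26,ZYGKH21}. The gates are modeled on~\cite{CDHS20}. Our blocks
consist of primal coordinates joined by one-sided convex links. Odd and even links
go to distant nodes, following~\cite{AS15,Scaman18}. We combine the links of all
stages in one Euclidean norm per parity, which makes $\zeta$ independent of the
number of stages. We then use a second idea from~\cite{ZXS26}: a small residual
forces the associated dual norm constraint to be inactive.

\medskip\noindent\textbf{Organization.}
The model is fixed in Section~\ref{sec:prelim}. Section~\ref{sec:alg} describes MCS
and states its guarantees, and Section~\ref{sec:analysis} contains their analysis.
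The lower bounds are proved in Section~\ref{sec:lb}.

\medskip\noindent\textbf{Notation.}
For collections $x=(x_1,\dots,x_n)\in(\R^d)^n$ we use the normalized inner product
$\ip xy=\frac1n\sum_i\ip{x_i}{y_i}$. A vector of $\R^d$ is identified with its
$n$-fold copy, which has the same norm. We write $\bar x=\frac1n\sum_ix_i$ and
$x^\perp=x-\bar x$, so that $\norm x^2=\norm{\bar x}^2+\norm{x^\perp}^2$. The
projection $\Pi_X$ acts node by node, and $t_+=\max\{t,0\}$.

\section{Preliminaries}\label{sec:prelim}

\begin{assumption}\label{ass:f}
The set $X$ is nonempty, closed, and convex. There are constants $\rho,\Delta>0$ and
$0<\zeta\le G$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Each $f_i$ has a measurable subgradient selection $f_i'$ such that, for
$x,u\in X$,
\begin{equation}\label{eq:model}
-\frac\rho2\norm{u-x}^2\le f_i(u)-f_i(x)-\ip{f_i'(x)}{u-x}
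\le G\norm{u-x}+\frac\rho2\norm{u-x}^2.
\end{equation}
\item Each difference $f_i-f$ is $\zeta$-Lipschitz on $X$.
\item Given the past, a query of node $i$ at $x\in X$ returns a vector with mean
$f_i'(x)$ and variance at most $G^2$.
\item The common initial point $x_0\in X$ satisfies $f(x_0)-\inf_Xf\le\Delta$.
\end{enumerate}
\end{assumption}

Inequality \eqref{eq:model} implies that $f_i$ is continuous and $\rho$-weakly convex
on $X$. Conversely, suppose the $f_i$ are $\rho$-weakly convex and $L_f$-Lipschitz on
an open convex set containing $X$, with unbiased subgradient estimates of second
moment at most $L_f^2$. Then (i)--(iii) hold with $\zeta=G=2L_f$.

Define the Moreau envelope and its proximal point by
\[
\Phi(z):=\min_{x\in X}\{f(x)+\rho\norm{x-z}^2\},\qquad
\hat x(z):=\argmin_{x\in X}\{f(x)+\rho\norm{x-z}^2\}.
\]
Then $\nabla\Phi(z)=2\rho(z-\hat x(z))$, and for $X=\R^d$ this vector belongs to
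$\partial f(\hat x(z))$~\cite{DD19}. Strong convexity gives
$\norm{\hat x(z')-\hat x(z)}^2\le2\ip{z'-z}{\hat x(z')-\hat x(z)}$. Hence
$z\mapsto z-\hat x(z)$ is nonexpansive and $\nabla\Phi$ is $2\rho$-Lipschitz.

\begin{definition}\label{def:stat}
Random outputs $x_1^{\rm out},\dots,x_n^{\rm out}\in X$ are \emph{$\eps$-stationary}
if $\frac1n\sum_i\E\norm{\nabla\Phi(x_i^{\rm out})}^2\le\eps^2$.
\end{definition}

We use the network models of~\cite{Kovalev21,Scaman17}.

\begin{assumption}\label{ass:net}
Round $k$ has a gossip matrix $W_k\in\R^{n\times n}$ with
$W_k\mathbf1=W_k^\top\mathbf1=0$. For $i\ne j$, its $(i,j)$ entry is zero unless $j$
can send to $i$ in that round. One of the following holds.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Static network:} $W_k=W$ is symmetric, and its eigenvalues on
$\mathbf1^\perp$ lie in $[1/\chi,1]$.
\item \emph{Time-varying network:} $\norm{v-W_kv}^2\le(1-1/\chi)\norm v^2$ for all $k$
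and all $v\perp\mathbf1$.
\end{enumerate}
\end{assumption}

A \emph{mixing step} is a linear map $\mathcal Q$ on $(\R^d)^n$ such that
\begin{equation}\label{eq:mix}
\overline{\mathcal Qx}=\bar x,\qquad
\norm{(\mathcal Qx)^\perp}\le\tfrac13\norm{x^\perp}\qquad\text{for all }x.
\end{equation}

\begin{lemma}\label{lem:mix}
A mixing step can be carried out in $\lceil\sqrt\chi\rceil$ rounds on a static
network and in $\lceil3\chi\rceil$ rounds on a time-varying network.
\end{lemma}

\begin{proof}
In the static case, apply $P(W)$, where $P$ is the Chebyshev polynomial of degree
$k=\lceil\sqrt\chi\rceil$ for $[1/\chi,1]$, normalized by $P(0)=1$, as
in~\cite{Scaman17}. For $\chi=1$ take $P(s)=1-s$. On that interval,
$|P|\le2\bigl(\frac{\sqrt\chi-1}{\sqrt\chi+1}\bigr)^k\le2e^{-2}<\frac13$. In the
time-varying case, apply $I-W_k$ in $\lceil3\chi\rceil$ consecutive rounds. The
contraction factor is at most $e^{-3/2}<\frac13$.
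\end{proof}

\section{A moving-center decentralized method}\label{sec:alg}

Let $F(x)=\frac1n\sum_if_i(x_i)$ for $x\in X^n$. For a center $z\in\R^d$ and a
parameter $r>0$, regularize the consensus Lagrangian in both variables:
\begin{align}
J(x;z)&:=\max_{y:\,\bar y=0}\Bigl\{F(x)+\rho\norm{x-z}^2-\ip yx-\frac r2\norm y^2\Bigr\}
=F(x)+\rho\norm{x-z}^2+\frac{\norm{x^\perp}^2}{2r},\notag\\
p(z)&:=\min_{x\in X^n}J(x;z).\label{eq:p}
\end{align}
The minimizer $x^\star(z)$ is unique, and the associated multiplier is
$y^\star(z)=-x^\star(z)^\perp/r$. MCS follows this saddle point while the center
moves. All of its parameters are determined by one number $\theta\in(0,1/64]$:
\begin{equation}\label{eq:par}
\begin{gathered}
\lambda=\frac\rho\theta,\qquad r=\frac{2\theta^2}\rho,\qquad
\sigma=\frac\lambda{16},\qquad \alpha=\sigma r=\frac\theta8,\qquad
\beta=\frac\theta{20},\\
K=\Bigl\lceil\frac{G^2}{\theta\zeta^2}\Bigr\rceil,\qquad
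\gamma_k=\lambda(K+k-1)-\rho .
\end{gathered}
\end{equation}

\begin{algorithm}[ht]
\caption{Moving-Center Sliding (MCS)}\label{alg}
\begin{algorithmic}[1]
\Require $x_0\in X$, an integer $T\ge1$, and the parameters \eqref{eq:par}.
\State Set $a_0=z_0=x_0$ and $y_0=m_0=0$ at every node.
\For{$t=0,\dots,T-1$}
\State $u^0=\Pi_X(a_t)$.\label{line:start}
\For{$k=1,\dots,K$}
\State Each node queries its oracle at its component of $u^{k-1}$; collect the
answers in $g^k$.
\State $\displaystyle u^k=\Pi_X\Bigl(
\frac{\gamma_ku^{k-1}+\lambda a_t+2\rho z_t+y_t-g^k}{\gamma_k+\lambda+2\rho}\Bigr)$.
\EndFor
\State $x_{t+1}=\frac1K\sum_{k=1}^Ku^k$ and $w_{t+1}=u^K$.\label{line:end}
\State $b_t=(1-\alpha)m_t+x_{t+1}$.
\State $a_{t+1}=\mathcal Q_tw_{t+1}$ and $m_{t+1}=\mathcal Q_tb_t$, where
$\mathcal Q_t$ is a mixing step.\label{line:mix}
\State $y_{t+1}=(1-\alpha)y_t-\sigma(b_t-m_{t+1})$.
\State $z_{t+1}=z_t+\beta(x_{t+1}-z_t)$.
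\EndFor
\State Each node returns its component of $z_\tau$, where $\tau$ is drawn in advance,
uniformly from $\{0,\dots,T-1\}$.
\end{algorithmic}
\end{algorithm}

Only line~\ref{line:mix} communicates, and each message consists of two vectors. The
centers are never exchanged. They stay in $X$ because they are convex combinations
of feasible points.

The variable $m_t$ stores the part of the multiplier update that inexact mixing has
not yet delivered. By \eqref{eq:mix}, $b_t-m_{t+1}$ has mean zero, so $\bar y_t=0$
for all $t$. The \emph{virtual multiplier} $\hat y_t:=y_t-\sigma m_t^\perp$ therefore
satisfies
\begin{equation}\label{eq:virtual}
\hat y_{t+1}=(1-\alpha)y_t-\sigma b_t^\perp=(1-\alpha)\hat y_t-\sigma x_{t+1}^\perp .
\end{equation}
This is an exact damped ascent step, whichever mixing steps the network provides.

\subsection{End-to-end complexity guarantees}

\begin{theorem}[Communication and oracle complexity]\label{thm:main}
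Let Assumptions~\ref{ass:f} and~\ref{ass:net} hold, and let
$0<\eps\le\min\{\zeta,\sqrt{\rho\Delta}\}$. Run Algorithm~\ref{alg} with
\[
\theta=\frac\eps{64\zeta},\qquad
T=\Bigl\lceil\frac{800\rho\Delta}{\theta\eps^2}\Bigr\rceil .
\]
Then the outputs are $\eps$-stationary and
$\E\norm{z_\tau^\perp}^2\le\theta\eps^2/\rho^2$. With universal implied constants,
the method uses
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $O(\sqrt\chi\,\rho\zeta\Delta\eps^{-3})$ rounds on a static network;
\item $O(\chi\rho\zeta\Delta\eps^{-3})$ rounds on a time-varying network;
\item $O(\rho G^2\Delta\eps^{-4})$ computation steps in either case.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\theta\le1/64$ and $\theta^2\zeta^2=\eps^2/4096\le\rho\Delta/4096$.
Proposition~\ref{prop:init} bounds the initial potential by $V_0\le3\Delta$.
Theorem~\ref{thm:stat} then bounds the mean squared Moreau gradient by
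$(\frac{720}{800}+\frac{264}{4096})\eps^2<\eps^2$. It also gives
$\frac{\rho\lambda}2\E\norm{z_\tau^\perp}^2\le\eps^2/3$. The method performs
$T=O(\rho\zeta\Delta\eps^{-3})$ mixing steps, so (i) and (ii) follow from
Lemma~\ref{lem:mix}. Finally, $K\le2G^2/(\theta\zeta^2)$ gives
$KT=O(\rho G^2\Delta\eps^{-4})$.
\end{proof}

\begin{remark}[Proximal oracles]\label{rem:prox}
If the nodes can evaluate proximal maps, lines~\ref{line:start}--\ref{line:end} may be
replaced by
\[
x_{t+1}=w_{t+1}=\argmin_{u\in X^n}
\{F(u)+\rho\norm{u-z_t}^2-\ip{y_t}u+\lambda\norm{u-a_t}^2\}.
\]
This objective separates over nodes and is $2\lambda$-strongly convex, so
Lemma~\ref{lem:local} holds without its error term. The same round bounds then hold
with one proximal evaluation per node and mixing step.
\end{remark}

\section{Complexity analysis}\label{sec:analysis}

Throughout this section, Assumption~\ref{ass:f}, \eqref{eq:mix}, and \eqref{eq:par}
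are in force. We write $\E_t$ for expectation conditional on the state at the start
of iteration $t$.

\subsection{Geometry of the regularized problem}

Put $\nabla p(z):=2\rho(z-\bar x^\star(z))$. This is the gradient of $p$, although we
use only the inequalities below.

\begin{lemma}\label{lem:geom}
Let $z,z'\in\R^d$, $s=z'-z$, and $c=x^\star(z)$. For every $x\in X^n$,
\begin{equation}\label{eq:growth}
J(x;z)-p(z)\ge\frac\rho2\norm{x-c}^2+\frac1{2r}\norm{x^\perp-c^\perp}^2 .
\end{equation}
Moreover,
\begin{gather}
\norm{x^\star(z')-x^\star(z)}\le2\norm s,\qquad
r\norm{y^\star(z')-y^\star(z)}^2\le\rho\norm s^2,\label{eq:stab}\\
p(z')\le p(z)+\ip{\nabla p(z)}s+\rho\norm s^2.\label{eq:upper}
\end{gather}
\end{lemma}

\begin{proof}
The function $J(x;z)-\frac\rho2\norm x^2-\frac1{2r}\norm{x^\perp}^2$ is convex in $x$,
and $c$ minimizes $J(\cdot;z)$. This gives \eqref{eq:growth}. Let $c'=x^\star(z')$.
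Apply \eqref{eq:growth} to $c'$ at center $z$ and to $c$ at center $z'$, and add:
\[
\rho\norm{c'-c}^2+r\norm{y^\star(z')-y^\star(z)}^2
\le2\rho\ip s{\bar c'-\bar c}\le2\rho\norm s\norm{c'-c}.
\]
Both bounds in \eqref{eq:stab} follow. Inequality \eqref{eq:upper} is the expansion of
$p(z')\le J(c;z')$.
\end{proof}

The next lemma shows that $\zeta$ bounds the multiplier and controls the
regularization bias.

\begin{lemma}\label{lem:bias}
For every $z\in\R^d$,
\[
\norm{x^\star(z)^\perp}\le r\zeta,\qquad
0\le\Phi(z)-p(z)\le\frac{r\zeta^2}2,\qquad
\norm{\nabla\Phi(z)-\nabla p(z)}^2\le8\theta^2\zeta^2 .
\]
\end{lemma}

\begin{proof}
Write $f_i=f+(f_i-f)$. Weak convexity of $f$, Assumption~\ref{ass:f}(ii), and
$\sum_i(f_i-f)(\bar x)=0$ give
$F(x)\ge f(\bar x)-\frac\rho2\norm{x^\perp}^2-\zeta\norm{x^\perp}$. Also
$\norm{x-z}^2=\norm{\bar x-z}^2+\norm{x^\perp}^2$. For $c=x^\star(z)$ we obtain
\begin{equation}\label{eq:pen}
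p(z)\ge J(\bar c;z)-\zeta\norm{c^\perp}+\frac{\norm{c^\perp}^2}{2r}.
\end{equation}
By \eqref{eq:growth}, $J(\bar c;z)\ge p(z)+\norm{c^\perp}^2/(2r)$. Together these
inequalities yield $\norm{c^\perp}\le r\zeta$. Since $J(\bar c;z)\ge\Phi(z)$,
\eqref{eq:pen} also gives $p(z)\ge\Phi(z)-r\zeta^2/2$. Finally, \eqref{eq:growth} at
$x=\hat x(z)$ shows that $\frac\rho2\norm{\hat x(z)-\bar c}^2\le\Phi(z)-p(z)$. Hence
$\Phi(z)\ge p(z)$, and
$4\rho^2\norm{\hat x(z)-\bar c}^2\le4\rho r\zeta^2=8\theta^2\zeta^2$.
\end{proof}

\subsection{Tracking energy and fixed-center contraction}

We first bound the effect of the local steps. The inequality involves both the
average iterate and the last iterate, as is typical of sliding methods.

\begin{lemma}\label{lem:local}
Let $h_t(u)=F(u)+\rho\norm{u-z_t}^2-\ip{y_t}u$. For every $c\in X^n$ that is
determined at the start of iteration $t$,
\[
\E_t\Bigl[h_t(x_{t+1})-h_t(c)+\frac\lambda2\norm{x_{t+1}-a_t}^2
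+\lambda\norm{w_{t+1}-c}^2\Bigr]
\le\lambda\norm{a_t-c}^2+\frac{4\theta^2\zeta^2}\rho .
\]
\end{lemma}

\begin{proof}
Let $Q(u)=\rho\norm{u-z_t}^2-\ip{y_t}u+\frac\lambda2\norm{u-a_t}^2$ and
$\ell_k=\norm{u^k-u^{k-1}}$. The point $u^k$ minimizes
$\ip{g^k}u+Q(u)+\frac{\gamma_k}2\norm{u-u^{k-1}}^2$ over $X^n$. Therefore
\[
\ip{g^k}{u^k-c}+Q(u^k)-Q(c)\le\frac{\gamma_k}2\norm{u^{k-1}-c}^2
-\frac{\gamma_k+\lambda+2\rho}2\norm{u^k-c}^2-\frac{\gamma_k}2\ell_k^2 .
\]
By Cauchy--Schwarz, $F$ satisfies \eqref{eq:model} on $X^n$ with
$F'(u)=(f_i'(u_i))_i$. Put $\delta^k=g^k-F'(u^{k-1})$. Expanding at $u^{k-1}$, with
the upper bound for $u^k$ and the lower bound for $c$, gives
\[
F(u^k)-F(c)\le\ip{g^k}{u^k-c}-\ip{\delta^k}{u^{k-1}-c}
+(G+\norm{\delta^k})\ell_k+\frac\rho2\ell_k^2+\frac\rho2\norm{u^{k-1}-c}^2 .
\]
Add the two inequalities. The term $\ip{\delta^k}{u^{k-1}-c}$ has mean zero. Since
$\gamma_k-\rho\ge\lambda K/2$, the terms containing $\ell_k$ sum to at most
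$(G+\norm{\delta^k})^2/(\lambda K)$. The mean of this quantity is at most
$4G^2/(\lambda K)\le4\theta^2\zeta^2/\rho$. Thus
\begin{multline*}
\E_t[(F+Q)(u^k)-(F+Q)(c)]\\
\le\frac\lambda2\,\E_t\bigl[(K+k-1)\norm{u^{k-1}-c}^2-(K+k)\norm{u^k-c}^2\bigr]
+\frac{4\theta^2\zeta^2}\rho .
\end{multline*}
Average over $k$. The claim follows from convexity of
$F+Q=h_t+\frac\lambda2\norm{\cdot-a_t}^2$ and from $\norm{u^0-c}\le\norm{a_t-c}$.
\end{proof}

Define the tracking energy and the network error by
\begin{align}
\mathscr E_t(z)&:=\lambda\norm{\bar a_t-\bar x^\star(z)}^2
+\frac8\lambda\norm{\hat y_t-y^\star(z)}^2,\label{eq:energy}\\
\mathscr N_t&:=\frac52\norm{a_t^\perp}^2-\frac12\norm{w_{t+1}^\perp}^2
+\frac1{16}\norm{m_t^\perp}^2+\frac1{64}\norm{z_t^\perp}^2
-\frac1{16}\norm{x_{t+1}^\perp}^2.\label{eq:N}
\end{align}

\begin{lemma}\label{lem:contract}
For every $t$,
\[
\E_t\Bigl[\mathscr E_{t+1}(\bar z_t)
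+\frac\rho4\norm{\bar x_{t+1}-\bar x^\star(\bar z_t)}^2\Bigr]
\le(1-\alpha)\mathscr E_t(\bar z_t)+\lambda\,\E_t\mathscr N_t
+\frac{5\theta^2\zeta^2}\rho .
\]
\end{lemma}

\begin{proof}
Write $x=x_{t+1}$, $w=w_{t+1}$, $a=a_t$, $c=x^\star(\bar z_t)$, and
$y^\star=y^\star(\bar z_t)$. Set
\[
q=x^\perp-c^\perp,\qquad v=\hat y_t-y^\star,\qquad v_+=\hat y_{t+1}-y^\star,\qquad
e=\sigma m_t^\perp+2\rho z_t^\perp .
\]
These four vectors have mean zero.

\emph{Step 1: the primal inequality.}
Let $h(u)=F(u)+\rho\norm{u-\bar z_t}^2$. Up to a constant,
$h_t(u)=h(u)-\ip{\hat y_t+e}u$. Expanding the penalty in \eqref{eq:growth} gives
$h(x)-h(c)\ge\ip{y^\star}{x-c}+\frac\rho2\norm{x-c}^2$. Lemma~\ref{lem:local}
therefore yields
\begin{equation}\label{eq:primal}
\E_t\Bigl[\frac\rho2\norm{x-c}^2+\frac\lambda2\norm{x-a}^2+\lambda\norm{w-c}^2
-\ip{v+e}q\Bigr]\le\lambda\norm{a-c}^2+\frac{4\theta^2\zeta^2}\rho .
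\end{equation}

\emph{Step 2: the dual inequality.}
Since $c^\perp=-ry^\star$ and $\alpha=\sigma r$, \eqref{eq:virtual} gives
$v_+=v-(\alpha v+\sigma q)$. Expand the square, and use
$\norm{\alpha v+\sigma q}^2\le2\alpha^2\norm v^2+2\sigma^2\norm q^2$ and
$\alpha\le\frac12$. Dividing by $2\sigma=\lambda/8$, we get
\begin{equation}\label{eq:dual}
\frac8\lambda\norm{v_+}^2+\ip vq\le(1-\alpha)\frac8\lambda\norm v^2
+\frac\lambda{16}\norm q^2 .
\end{equation}
Add \eqref{eq:primal} and \eqref{eq:dual}, so that $\ip vq$ cancels, and split each
norm into its mean and disagreement parts.

\emph{Step 3: the mean parts.}
We have $\bar w=\bar a_{t+1}$. Since $\lambda\ge\rho$ and $\rho/8=\alpha\lambda$,
\[
\frac\rho2\norm{\bar x-\bar c}^2+\frac\lambda2\norm{\bar x-\bar a}^2
\ge\frac\rho4\norm{\bar x-\bar c}^2+\alpha\lambda\norm{\bar a-\bar c}^2 .
\]
So the left side of the lemma is at most
$(1-\alpha)\mathscr E_t(\bar z_t)+\lambda\E_tZ+4\theta^2\zeta^2/\rho$, where
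\[
Z=\norm{a^\perp-c^\perp}^2-\norm{w^\perp-c^\perp}^2-\frac12\norm{x^\perp-a^\perp}^2
+\frac1{16}\norm q^2+\frac1\lambda\ip eq .
\]

\emph{Step 4: the disagreement parts.}
Young's inequality gives
\begin{align*}
\norm{a^\perp-c^\perp}^2-\norm{w^\perp-c^\perp}^2
&\le2\norm{a^\perp}^2-\tfrac12\norm{w^\perp}^2+3\norm{c^\perp}^2,\\
-\tfrac12\norm{x^\perp-a^\perp}^2&\le-\tfrac14\norm{x^\perp}^2+\tfrac12\norm{a^\perp}^2,\\
\tfrac1{16}\norm q^2+\tfrac1\lambda\ip eq
&\le\tfrac3{32}\norm q^2+\tfrac8{\lambda^2}\norm e^2\\
&\le\tfrac3{16}\norm{x^\perp}^2+\tfrac3{16}\norm{c^\perp}^2
+\tfrac1{16}\norm{m_t^\perp}^2+64\theta^2\norm{z_t^\perp}^2 .
\end{align*}
Because $\theta\le1/64$, these bounds sum to $Z\le\mathscr N_t+4\norm{c^\perp}^2$.
By Lemma~\ref{lem:bias},
$4\lambda\norm{c^\perp}^2\le16\theta^3\zeta^2/\rho\le\theta^2\zeta^2/\rho$.
\end{proof}

A single network error may be positive, but their sum is not.

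\begin{lemma}\label{lem:network}
On every sample path,
$\sum_{t=0}^{T-1}\mathscr N_t\le-\frac1{32}\sum_{t=0}^{T-1}\norm{z_t^\perp}^2$.
\end{lemma}

\begin{proof}
Initially $a_0^\perp=m_0^\perp=z_0^\perp=0$. By \eqref{eq:mix} and convexity of the
square,
\begin{gather*}
\norm{a_{t+1}^\perp}^2\le\tfrac19\norm{w_{t+1}^\perp}^2,\qquad
\norm{m_{t+1}^\perp}^2\le\tfrac13\norm{m_t^\perp}^2+\tfrac16\norm{x_{t+1}^\perp}^2,\\
\norm{z_{t+1}^\perp}^2\le(1-\beta)\norm{z_t^\perp}^2+\beta\norm{x_{t+1}^\perp}^2 .
\end{gather*}
Let $\Sigma=\sum_{t<T}\norm{x_{t+1}^\perp}^2$. By the first inequality, the first two
terms of \eqref{eq:N} have a nonpositive sum over $t<T$. The other two inequalities
give $\sum_{t<T}\norm{m_t^\perp}^2\le\Sigma/4$ and
$\sum_{t<T}\norm{z_t^\perp}^2\le\Sigma$. Hence
$\sum_{t<T}\mathscr N_t\le(\frac1{64}+\frac1{64}-\frac1{16})\Sigma=-\Sigma/32$, which
implies the claim.
\end{proof}

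\subsection{Potential descent with a moving center}

Let $\underline p=\inf_Xf-r\zeta^2/2$. By Lemma~\ref{lem:bias}, $p\ge\underline p$, so
the potential
\[
V_t:=p(\bar z_t)-\underline p+4\beta(1-\alpha)\mathscr E_t(\bar z_t)
\]
is nonnegative. The next proof uses the cancellation from~\cite{ZXS26}.

\begin{theorem}[Potential descent]\label{thm:descent}
For every $t$,
\[
\E_tV_{t+1}-V_t\le-\frac\beta{4\rho}\norm{\nabla p(\bar z_t)}^2
+4\beta\lambda\,\E_t\mathscr N_t+\frac{20\beta\theta^2\zeta^2}\rho .
\]
\end{theorem}

\begin{proof}
Put $s=\bar z_{t+1}-\bar z_t$, $e=\bar x_{t+1}-\bar x^\star(\bar z_t)$, and
$g=\nabla p(\bar z_t)$. The center update reads $e=s/\beta+g/(2\rho)$. Square this
identity to express $\ip gs$, and substitute into \eqref{eq:upper}:
\begin{equation}\label{eq:env}
p(\bar z_{t+1})-p(\bar z_t)\le\rho\beta\norm e^2-\frac\beta{4\rho}\norm g^2
-\frac{(1-\beta)\rho}\beta\norm s^2 .
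\end{equation}
By \eqref{eq:stab} and $\rho/r=\lambda^2/2$, the squared displacement of
$(\bar x^\star,y^\star)$ in the norm of \eqref{eq:energy} is at most
$8\lambda\norm s^2$. The inequality
$(1-\alpha)\norm{u+u'}^2\le\norm u^2+\norm{u'}^2/\alpha$ then gives
\begin{equation}\label{eq:shift}
(1-\alpha)\mathscr E_{t+1}(\bar z_{t+1})\le\mathscr E_{t+1}(\bar z_t)
+\frac{64\rho}{\theta^2}\norm s^2 .
\end{equation}
Multiply \eqref{eq:shift} and Lemma~\ref{lem:contract} by $4\beta$, and add them to
\eqref{eq:env} in conditional expectation. The terms in $\norm e^2$ cancel. Since
$\theta=20\beta$, the coefficient of $\norm s^2$ is
$\frac\rho\beta(\frac{16}{25}-1+\beta)<0$.
\end{proof}

\subsection{Stationarity estimates}

\begin{theorem}\label{thm:stat}
For every $T\ge1$,
\begin{align}
\E\norm{\nabla p(\bar z_\tau)}^2+\frac{\rho\lambda}2\E\norm{z_\tau^\perp}^2
&\le\frac{80\rho V_0}{\theta T}+80\theta^2\zeta^2,\label{eq:stat1}\\
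\frac1n\sum_{i=1}^n\E\norm{\nabla\Phi(z_{\tau,i})}^2
&\le\frac{240\rho V_0}{\theta T}+264\theta^2\zeta^2.\label{eq:stat2}
\end{align}
\end{theorem}

\begin{proof}
Sum Theorem~\ref{thm:descent} over $t<T$, use $V_T\ge0$ and Lemma~\ref{lem:network},
and multiply by $4\rho/(\beta T)$. This proves \eqref{eq:stat1}. Since $\nabla\Phi$ is
$2\rho$-Lipschitz, Lemma~\ref{lem:bias} gives
\[
\frac1n\sum_i\norm{\nabla\Phi(z_{t,i})}^2
\le3\norm{\nabla p(\bar z_t)}^2+12\rho^2\norm{z_t^\perp}^2+24\theta^2\zeta^2 .
\]
As $4\rho^2\le\rho\lambda/2$, \eqref{eq:stat2} follows from \eqref{eq:stat1}.
\end{proof}

\subsection{Initialization bound}

\begin{proposition}\label{prop:init}
The initial potential satisfies $V_0\le2\Delta+2\theta^2\zeta^2/\rho$.
\end{proposition}

\begin{proof}
Let $c=x^\star(x_0)$. We have $\hat y_0=0$, $8\theta/\lambda=4r$, and
$J(x_0;x_0)=f(x_0)$. Thus \eqref{eq:growth} gives
\[
\theta\mathscr E_0(x_0)=\rho\norm{x_0-\bar c}^2+\frac4r\norm{c^\perp}^2
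\le8\bigl(f(x_0)-p(x_0)\bigr).
\]
Since $4\beta=\theta/5$, it follows that
$V_0\le p(x_0)-\underline p+\frac85(f(x_0)-p(x_0))\le2(f(x_0)-\underline p)
\le2\Delta+r\zeta^2$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

\subsection{Problem and algorithm classes}

\begin{definition}
The class $\mathcal F(\rho,G,\zeta,\Delta)$ consists of the instances of
Assumption~\ref{ass:f}, in any dimension $d$, with $X=\R^d$, $x_0=0$, and the exact
oracles $x\mapsto(f_i(x),f_i'(x))$.
\end{definition}

\begin{definition}\label{def:alg}
A \emph{decentralized algorithm with budget $(\mathsf R,\mathsf T)$} specifies, for
each $d$, a schedule of at most $\mathsf R$ communication rounds and $\mathsf T$
computation steps. In a round, each node sends its neighbors everything it knew before
that round. The queries and the output of a node are arbitrary measurable functions of
what it knows and of a shared random seed. The problem parameters and the whole network
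sequence are known to all nodes. The algorithm \emph{solves} a class if its outputs are
$\eps$-stationary on every instance of that class.
\end{definition}

In the communication lower bound, $\mathsf R$ is independent of $d$, while $\mathsf T$
may be any polynomial in $d$. In the oracle lower bound, $\mathsf T$ is independent of
$d$ and $\mathsf R$ is unrestricted.

\subsection{The hard instances}

Fix integers $S\ge1$ and $N\ge2$, and let $D=S(N+1)$. Index the coordinates of
$\xi\in\R^D$ by pairs $(\ell,j)$ with $1\le\ell\le S$ and $0\le j\le N$. We also number
them $1,\dots,D$ in lexicographic order. Coordinate $(\ell,0)$ is the \emph{entrance}
of stage $\ell$, and $(\ell,N)$ is its \emph{exit}. Define the \emph{heights}
\[
u_{\ell,j}=\xi_{\ell,j}\quad(j\in\{0,N\}),\qquad
u_{\ell,j}=\sqrt N\,\xi_{\ell,j}\quad(0<j<N),\qquad u_{0,N}:=2 .
\]
Let $\psi(t)$ equal $0$ for $t\le\frac12$, equal $1$ for $t\ge\frac32$, and equal
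$3(t-\frac12)^2-2(t-\frac12)^3$ in between. Let
\[
\varphi(t)=\int_{-\infty}^t\min\{1,(3-|s|)_+\}\,ds,\qquad
\omega(t)=\int_t^\infty\min\{1,(-1-s)_+\}\,ds .
\]
The \emph{gate function} is
\[
A(\xi)=\sum_{\ell=1}^S\bigl[\omega(u_{\ell,0})-\psi(u_{\ell-1,N})\varphi(u_{\ell,0})\bigr].
\]
Once the exit of a stage is high, $A$ pushes the next entrance upward. Convex links then
transmit this push through the stage. For $1\le j\le N$, put
\[
s_{\ell j}=u_{\ell,j-1}-u_{\ell,j}-\frac1{2N},\qquad
s^*_{\ell j}=s_{\ell1}+\dots+s_{\ell j}=u_{\ell,0}-u_{\ell,j}-\frac j{2N}.
\]
For $e\in\{0,1\}$, define
\[
H_e(\xi)=\sqrt N\Bigl(\sum_\ell\sum_{j\equiv e\ (\mathrm{mod}\ 2)}(s_{\ell j})_+^2\Bigr)^{1/2},
\qquad
H_*(\xi)=\Bigl(\sum_\ell\max_j\,(s^*_{\ell j})_+^2\Bigr)^{1/2}.
\]
The communication bound uses $g^{\rm com}=A+H_0+H_1$. The oracle bound uses
$g^{\rm orc}=A+H_*$, whose blocks are maxima with staggered offsets in the style of
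Nemirovski~\cite{Nem94}.

Let $P_k$ set all coordinates after the $k$th to zero, and let $\eta=1/(8N^{3/2})$.

\begin{lemma}\label{lem:prop}
Let $0\le k<D$, and suppose that $|\xi_l|\le\eta$ for all $l>k$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item We have $g^{\rm orc}=g^{\rm orc}\circ P_{k+1}$ near $\xi$.
\item If coordinate $k+1$ is $(\ell,j)$ with $j\ge1$, and $e\not\equiv j\pmod2$, then
$A=A\circ P_k$ and $H_e=H_e\circ P_k$ near $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the open set on which all heights of index greater than $k$ have absolute value
below $1/(4N)$. It contains $\xi$ and is invariant under $P_k$ and $P_{k+1}$. On this
set, $\psi$ and $\omega$ vanish at those heights. Hence $A$ can depend on an index $l>k$
only if $l=k+1$ is an entrance. Also, $s_{\ell j}<0$ whenever both of its heights have
index greater than $k$. Hence $H_e$ can depend on an index greater than $k$ only through
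a link joining $k$ and $k+1$. This proves (ii). Finally, with $s^*_{\ell0}=0$, we have
$s^*_{\ell j}<s^*_{\ell,j-1}$ whenever $j\ge1$ and $(\ell,j)$ has index greater than
$k+1$. Such terms can be removed from the maxima in $H_*$, which proves (i).
\end{proof}

\begin{proposition}[Properties of the hard instances]\label{prop:hard}
Let $g$ be $g^{\rm com}$ or $g^{\rm orc}$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The function $A$ is $8\sqrt S$-Lipschitz and has a $32$-Lipschitz gradient. The
functions $H_0,H_1,H_*$ are convex. The first two are $\sqrt2N$-Lipschitz, and $H_*$ is
$2\sqrt N$-Lipschitz.
\item We have $g(0)-\inf g\le5S$, and $\ip v\xi\ge-15S$ for all $v\in\partial g(\xi)$.
\item If $v\in\partial g(\xi)$ and $\norm v\le\frac12$, then $\xi_D>\frac32$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $0\le\psi'\le\frac32$ and $0\le\varphi\le5$, and $\psi'$ is $6$-Lipschitz.
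The functions $\varphi'$ and $-\omega'$ take values in $[0,1]$ and are $1$-Lipschitz. So
each summand of $A$ has gradient norm at most $(7.5^2+2^2)^{1/2}<8$, and its gradient is
Lipschitz with constant at most $30+\frac32$. Different summands use disjoint coordinates.

Each $s_{\ell j}$ is affine with gradient norm at most $\sqrt{2N}$, and links of equal
parity use disjoint coordinates. Each $s^*_{\ell j}$ has gradient norm at most
$\sqrt{N+1}$ and uses only stage $\ell$. The Lipschitz bounds follow. Convexity follows
from the representations
\begin{equation}\label{eq:dualrep}
\begin{aligned}
H_e&=\max\Bigl\{\sum_{\ell,\,j\equiv e}t_{\ell j}s_{\ell j}:\ t\ge0,\
\sum_{\ell,\,j\equiv e}t_{\ell j}^2\le N\Bigr\},\\
H_*&=\max\Bigl\{\sum_{\ell,j}t_{\ell j}s^*_{\ell j}:\ t\ge0,\
\sum_\ell\Bigl(\sum_jt_{\ell j}\Bigr)^2\le1\Bigr\}.
\end{aligned}
\end{equation}

(ii) The convex parts are nonnegative and vanish at $0$, while $A(0)\le0$ and $A\ge-5S$.
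This gives the gap bound. It also shows that subgradients of the convex parts at $\xi$
have nonnegative inner product with $\xi$. Since $t\omega'(t)\ge0$, $t\varphi'(t)\le3$,
and $t\psi'(t)\le\frac94$, we have $\ip{\nabla A(\xi)}\xi\ge-(3+\frac{45}4)S$.

(iii) Let $v_\ell$ be the part of $v$ in stage $\ell$. Let $\delta^{\ell j}$ be the vector
that raises the heights $u_{\ell,j},\dots,u_{\ell,N}$ by one and changes no others. Then
$\norm{\delta^{\ell j}}^2\le2$ for $j\ge1$, and $\norm{\delta^{\ell0}}^2\le3$. Because $A$
is nonincreasing in each exit, $\ip{\nabla A}{\delta^{\ell j}}\le0$ for $j\ge1$.

\emph{Step 1: the norm constraints in \eqref{eq:dualrep} are inactive.}
For $g^{\rm com}$, write $v=\nabla A+\sum t_{\ell j}\nabla s_{\ell j}$, where $t$ attains
the maxima for $H_0$ and $H_1$. Along $\delta^{\ell j}$, the link $s_{\ell j}$ has slope
$-1$ and every other link is constant. Thus
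$t_{\ell j}\le-\ip v{\delta^{\ell j}}\le\sqrt2\norm{v_\ell}$, and
\[
\sum_{\ell,j}t_{\ell j}^2\le2N\norm v^2<N .
\]
For $g^{\rm orc}$, write $v=\nabla A+\sum t_{\ell j}\nabla s^*_{\ell j}$ with a maximizer
$t$. Testing with $\delta^{\ell1}$ gives $\sum_jt_{\ell j}\le\sqrt2\norm{v_\ell}$, so
$\sum_\ell(\sum_jt_{\ell j})^2\le\frac12<1$.

A positive maximum in \eqref{eq:dualrep} would force its norm constraint to be active,
since $t$ could otherwise be scaled up. So in both cases the convex part of $g$ vanishes
at $\xi$. Consequently,
\begin{equation}\label{eq:transmit}
u_{\ell,N}\ge u_{\ell,0}-\tfrac12\qquad\text{for all }\ell .
\end{equation}

\emph{Step 2: induction over the stages.}
Suppose $u_{\ell-1,N}>\frac32$, which holds for $\ell=1$. All links are constant along
$\delta^{\ell0}$, and $\varphi'-\omega'\ge1$ on $(-\infty,2]$. If $u_{\ell,0}\le2$, then
$\ip v{\delta^{\ell0}}\le-1$. This contradicts
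$\norm v\norm{\delta^{\ell0}}\le\sqrt3/2$. Hence $u_{\ell,0}>2$, and \eqref{eq:transmit}
gives $u_{\ell,N}>\frac32$. The case $\ell=S$ is the claim.
\end{proof}

\subsection{Rotation and scaling}

To cover arbitrary randomized algorithms, we rotate the instance and compose it with a
bounded map, following~\cite{CDHS20}. Suppose that each node holds a function $g_i$ such
that $g_i-A$ is convex and $B$-Lipschitz, and that the average $g$ of the $g_i$ is
$g^{\rm com}$ or $g^{\rm orc}$.

Fix a smooth $\nu:[0,\infty)\to[0,1]$ with $\nu=1$ on $[0,1]$ and $\nu=0$ on $[4,\infty)$.
For $R_1>0$, the map $\pi(x)=\nu(\norm x^2/R_1^2)\,x$ satisfies $\norm{\pi(x)}\le2R_1$.
Its Jacobian is $\mathrm D\pi=\nu I+2\nu'xx^\top/R_1^2$. So there is a constant $C_0\ge1$,
independent of $d$ and $R_1$, such that $\norm{\mathrm D\pi}\le C_0$ and $\mathrm D\pi$ is
$(C_0/R_1)$-Lipschitz. Set
\begin{gather*}
\Lambda=8\sqrt S+B,\qquad \Lambda'=C_0\Lambda+1,\qquad R_0=150S,\qquad
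R_1=R_0+\Lambda'+1,\\
\rho_0=32C_0^2+2,\qquad
\Gamma(x)=\int_0^{\norm x}\min\{\Lambda',(s-R_0)_+\}\,ds .
\end{gather*}
The function $\Gamma$ is convex and $\Lambda'$-Lipschitz, and its gradient is
$1$-Lipschitz. For $U\in\R^{d\times D}$ with orthonormal columns, define
\begin{equation}\label{eq:lift}
\hat g_i(x)=g_i(U^\top\pi(x))+\Gamma(x),\qquad
\hat g_i'(x)=\mathrm D\pi(x)^\top Uv+\nabla\Gamma(x),
\end{equation}
where $v$ is the least-norm element of $\partial g_i(U^\top\pi(x))$. Let $\hat g$ be the
average of the $\hat g_i$, and let $\hat\Phi$ be its Moreau envelope with penalty
$\rho_0\norm\cdot^2$.

\begin{lemma}\label{lem:lift}
The functions $\hat g_i$ form an instance of $\mathcal F(\rho_0,2C_0B,2C_0B,5S)$, and each
of them is $(2C_0\Lambda+1)$-Lipschitz. If $(U^\top\pi(x))_D\le1$, then
$\norm{\nabla\hat\Phi(x)}>\frac1{10}$.
\end{lemma}

\begin{proof}
Let $h=\norm{x'-x}$. The remainder $\hat g_i(x')-\hat g_i(x)-\ip{\hat g_i'(x)}{x'-x}$ is a
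sum of four terms. The remainder of $A$ has absolute value at most $16C_0^2h^2$. That of
$g_i-A$ lies in $[0,2C_0Bh]$. The error from linearizing $\pi$ has absolute value at most
$\Lambda C_0h^2/(2R_1)\le h^2/2$. The remainder of $\Gamma$ lies in $[0,h^2/2]$. This
proves \eqref{eq:model}. Both $A$ and $\Gamma$ cancel in $\hat g_i-\hat g$, so this
difference is $2C_0B$-Lipschitz. The gap and Lipschitz bounds follow from
Proposition~\ref{prop:hard}.

Now suppose that $\hat v=\nabla\hat\Phi(x)$ has norm at most $\frac1{10}$. Let $\hat x$ be
the proximal point, so that $\hat v\in\partial\hat g(\hat x)$ and
$\norm{x-\hat x}<\frac12$. If $\norm{\hat x}\ge R_0+\Lambda'$, then
$\norm{\hat v}\ge\Lambda'-C_0\Lambda=1$, which is impossible. Hence $\pi$ is the identity
near $\hat x$ and near $x$. In particular,
\[
\hat v=Uv+\nabla\Gamma(\hat x)\qquad\text{for some }v\in\partial g(U^\top\hat x).
\]
The vector $\nabla\Gamma(\hat x)$ is a nonnegative multiple of $\hat x$, and it vanishes
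unless $\norm{\hat x}>R_0$. In that case, take the inner product with
$\hat x/\norm{\hat x}$ and use Proposition~\ref{prop:hard}(ii). This gives
$\norm{\nabla\Gamma(\hat x)}\le\frac1{10}+15S/R_0=\frac15$. So $\norm v\le\frac3{10}$ in
every case. Proposition~\ref{prop:hard}(iii) yields $(U^\top\hat x)_D>\frac32$, and
therefore $(U^\top\pi(x))_D=(U^\top x)_D>1$.
\end{proof}

The next lemma is a version of the standard truncation argument from parallel
optimization~\cite{Nem94}. Attach deterministic labels $k\le k'\le D$ to each query of an
algorithm, and a label $k$ to each output. In the \emph{truncated run}, a query of node $i$
is answered by \eqref{eq:lift} with $g_i\circ P_{k'}$ in place of $g_i$. This answer uses
only the first $k'$ columns of $U$.

\begin{lemma}\label{lem:hide}
Suppose that $\mathsf T$ is at most polynomial in $d$ and that the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
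\item In the truncated run, a query point or output with label $k$ is a function of the
seed and the first $k$ columns of $U$.
\item For each query of node $i$, the condition $|\xi_l|\le\eta$ for all $l>k$ implies that
$g_i=g_i\circ P_{k'}$ near $\xi$.
\item Every output has label $k<D$.
\end{enumerate}
Then there are $d$ and $U$ such that, with probability at least $\frac12$, all outputs of
the true run satisfy $\norm{\nabla\hat\Phi(x_i^{\rm out})}>\frac1{10}$.
\end{lemma}

\begin{proof}
Draw $U$ uniformly, independently of the seed. Let $x$ be a point of the truncated run with
label $k$, and let $l>k$. Given the seed and the first $k$ columns, $x$ is fixed by (a),
and the column $U_l$ is uniform on the unit sphere of a subspace of dimension $d-k$. The
spherical cap bound gives
\[
\Pr\bigl(|\ip{U_l}{\pi(x)}|>\eta\bigr)\le2\exp\Bigl(-\frac{(d-D)\eta^2}{8R_1^2}\Bigr).
\]
There are at most $n(\mathsf T+1)D$ such events. For large $d$, none of them occurs with
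probability at least $\frac12$. In that case, (b) shows that each truncated answer equals
the true answer at the same point. By induction over the schedule, the two runs coincide.
Condition (c) and Lemma~\ref{lem:lift} then give the bound on all outputs. Fubini's theorem
provides a fixed $U$.
\end{proof}

Finally, we scale the instance. Set
\begin{equation}\label{eq:scale}
b=\frac{20\rho_0\eps}\rho,\qquad f_i(x)=20\eps b\,\hat g_i(x/b),\qquad
S=\Bigl\lfloor\frac{\rho\Delta}{2000\rho_0\eps^2}\Bigr\rfloor .
\end{equation}
Slopes are multiplied by $20\eps$, curvatures by $\rho/\rho_0$, and values by
$400\rho_0\eps^2/\rho$. So the weak convexity modulus is $\rho$, the initial gap is at most
$\Delta$, and the nonsmoothness and dissimilarity constants are at most $40C_0B\eps$.
Moreover, $\nabla\Phi(x)=20\eps\nabla\hat\Phi(x/b)$. An algorithm for the $f_i$ is, after
rescaling, an algorithm for the $\hat g_i$. Whenever Lemma~\ref{lem:hide} applies to it,
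\begin{equation}\label{eq:fail}
\E\norm{\nabla\Phi(x_i^{\rm out})}^2\ge\tfrac12(2\eps)^2>\eps^2\qquad
\text{at every node }i .
\end{equation}

\subsection{Communication lower bound}

\begin{theorem}[Communication lower bound]\label{thm:lb-com}
There are universal constants $c_0,c_1>0$ with the following property. Let $\chi\ge1$ and
$0<\eps\le c_0\min\{\zeta,\sqrt{\rho\Delta}\}$. There are a static network and a
time-varying network satisfying Assumption~\ref{ass:net} on which every algorithm that
solves $\mathcal F(\rho,G,\zeta,\Delta)$ has, respectively,
\[
\mathsf R\ge c_1\frac{\sqrt\chi\,\rho\zeta\Delta}{\eps^3}
\qquad\text{and}\qquad
\mathsf R\ge c_1\frac{\chi\rho\zeta\Delta}{\eps^3}.
\]
The same holds if a query of node $i$ may also ask for
$\argmin_u\{f_i(u)+\frac\gamma2\norm{u-x}^2\}$ with any $\gamma>\rho$.
\end{theorem}

\begin{proof}
\emph{Step 1: the networks.}
We use the graphs of~\cite{Kovalev21,Scaman17}. Split $n=3q$ nodes into groups
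$V_0,V_{\rm mid},V_1$ of size $q$. Each gossip matrix is the graph Laplacian divided by its
largest eigenvalue. We need the following \emph{delay property}. If at some time a piece of
information is held only within $V_e$, then at least $q$ further rounds are needed to pass
it to a node of $V_{1-e}$.

For $\chi<4$, take $q=1$ and the triangle. Now let $\chi\ge4$. In the static case, take
$q=\lfloor\sqrt\chi/2\rfloor$ and a path whose middle third is $V_{\rm mid}$. Its condition
number is $\cot^2(\pi/(2n))\le4q^2\le\chi$, and the delay property is clear. In the
time-varying case, take $q=\lfloor\chi/3\rfloor$ and stars whose hub cycles through
$V_{\rm mid}$. The nonzero eigenvalues of each gossip matrix lie in $[1/n,1]$, and
$n\le\chi$. Any $q$ consecutive rounds have distinct hubs. By induction, each of these hubs
is uninformed when its round starts, because it has heard only from earlier uninformed hubs.
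Nodes of $V_{1-e}$ hear only from hubs, so the delay property holds. In all cases,
$q\ge\sqrt\chi/4$ for the static network and $q\ge\chi/6$ for the time-varying one.

\emph{Step 2: the local functions.}
Let $g_i=A+3H_e$ for $i\in V_e$, and let $g_i=A$ for $i\in V_{\rm mid}$. Their average is
$g^{\rm com}$, and we may take $B=5N$. Choose $N=\lfloor\zeta/(200C_0\eps)\rfloor$ and use
\eqref{eq:scale}. For small $c_0$ we have $N\ge2$ and $S\ge1$. Since
$40C_0B\eps\le\zeta\le G$, the scaled instance belongs to $\mathcal F(\rho,G,\zeta,\Delta)$.

\emph{Step 3: the labels.}
Say that every node \emph{owns} all entrances, and that the nodes of $V_e$ also own the
coordinates $(\ell,j)$ with $j\ge1$ and $j\equiv e\pmod2$. Phase $m$ is the period between
rounds $m$ and $m+1$. Define $k_i(m)$ as follows. Start from $0$ if $m=0$. Otherwise start
from the largest value of $k_{i'}(m-1)$ over node $i$ and its neighbors in round $m$. Then
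increase this number by one for as long as node $i$ owns the next coordinate.

Give the queries and the output of node $i$ in phase $m$ the labels $k=k'=k_i(m)$.
Condition (a) of Lemma~\ref{lem:hide} holds by induction. Condition (b) is trivial if
$k=D$. Otherwise node $i$ does not own coordinate $k+1$, and (b) follows from
Lemma~\ref{lem:prop}(ii).

\emph{Step 4: counting rounds.}
Let $m(l)$ be the first phase in which $k_i\ge l$ for some node. This is nondecreasing in
$l$. Suppose coordinate $l$ is $(\ell,j)$ with $1\le j<N$ and $j\equiv e\pmod 2$. Call a
node informed if $k_i\ge l$. A node outside $V_e$ can become informed only by hearing from
an informed neighbor. In particular, no such node is informed in phase $m(l)$. The first
node to reach $l+1$ must own that coordinate, so it is an informed node of $V_{1-e}$. The
delay property gives $m(l+1)\ge m(l)+q$. Summing over these coordinates yields
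$m(D)\ge qS(N-1)$.

If $\mathsf R<qS(N-1)$, condition (c) holds, and \eqref{eq:fail} shows that the algorithm
fails. Since $S(N-1)=\Omega(\rho\zeta\Delta\eps^{-3})$, both bounds follow.

\emph{Step 5: proximal queries.}
In the truncated run, answer a proximal query with the proximal point of the truncated
function. This point is well defined, because the first part of the proof of
Lemma~\ref{lem:lift} applies equally to $g_i\circ P_k$. As $k=k'$, it depends only on the
seed and the first $k$ columns. Include it in the union bound of Lemma~\ref{lem:hide}. On
the good event, the true and truncated functions agree near this point. It is then a local
minimizer of the true proximal objective, which is strongly convex. So it is the true
proximal point, and the two runs still coincide.
\end{proof}

\subsection{Oracle lower bound}

For one machine with a noisy oracle, an $\Omega(\eps^{-4})$ bound is known even for smooth
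functions~\cite{ACDFSW23}. That difficulty can be reduced by averaging samples over nodes.
To show that Theorem~\ref{thm:main}(iii) is tight, we need a bound that holds for every $n$.

\begin{theorem}[Oracle lower bound]\label{thm:lb-orc}
There are universal constants $c_0,c_1>0$ with the following property. Let
$0<\eps\le c_0\min\{G,\sqrt{\rho\Delta}\}$. For every $n$, every network, and every
$\mathsf R$, an algorithm that solves $\mathcal F(\rho,G,\zeta,\Delta)$ has
$\mathsf T\ge c_1\rho G^2\Delta\eps^{-4}$.
\end{theorem}

\begin{proof}
Let $g_i=g^{\rm orc}$ at every node, so that $B=2\sqrt N$ and the dissimilarity is zero.
Choose $N=\lfloor(G/(80C_0\eps))^2\rfloor$ and use \eqref{eq:scale}. For small $c_0$ we have
$N\ge2$ and $S\ge1$. Since $40C_0B\eps\le G$, the scaled instance belongs to the class.

Suppose $\mathsf T<D$. Give the queries of step $t$ the labels $k=t-1$ and $k'=t$, and give
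the outputs the label $\mathsf T$. Condition (a) of Lemma~\ref{lem:hide} holds however the
nodes communicate. Condition (b) is Lemma~\ref{lem:prop}(i), and (c) holds by assumption.
By \eqref{eq:fail}, the algorithm fails. Hence
$\mathsf T\ge S(N+1)=\Omega(\rho G^2\Delta\eps^{-4})$.
\end{proof}

\begin{corollary}[Lipschitz objectives]\label{cor:lip}
Consider $\rho$-weakly convex, $L_f$-Lipschitz local objectives on $\R^d$ with initial gap
at most $\Delta\le L_f^2/\rho$. Let $\eps\le c\sqrt{\rho\Delta}$ for a small universal
constant $c$. The worst-case number of rounds is
$\Theta(\sqrt\chi\,\rho L_f\Delta\eps^{-3})$ on static networks and
$\Theta(\chi\rho L_f\Delta\eps^{-3})$ on time-varying networks. The worst-case number of
computation steps is $\Theta(\rho L_f^2\Delta\eps^{-4})$.
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:main} with $\zeta=G=2L_f$. For the lower bounds,
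build the instances of Theorems~\ref{thm:lb-com} and~\ref{thm:lb-orc} with
$\zeta=G=L_f/4$ and gap $\Delta'=\Delta/16$. By Lemma~\ref{lem:lift} and
\eqref{eq:scale}, their Lipschitz constants are at most
\[
320C_0\eps\sqrt S+40C_0B\eps+20\eps\le2\sqrt{\rho\Delta'}+2G\le L_f .\qedhere
\]
\end{proof}

\begin{remark}[Scope of the lower bounds]
As in the convex theory, the bounds are worst-case over the dimension and over networks
with a given $\chi$. They do not rule out faster methods in low dimension or on particular
graphs. Under Assumption~\ref{ass:f}, they match the upper bounds for every $\Delta$ in the
stated accuracy ranges. For the Lipschitz subclass with $\Delta>L_f^2/\rho$, they hold with
$L_f^2/\rho$ in place of $\Delta$. In that regime they determine the dependence on $\eps$
and $\chi$, but not the dependence on $\Delta$.
\end{remark}

\section{Conclusions}

Decentralized nonsmooth weakly convex optimization requires
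$\Theta(\sqrt\chi\,\rho\zeta\Delta\eps^{-3})$ communication rounds on static networks and
$\Theta(\chi\rho\zeta\Delta\eps^{-3})$ rounds on time-varying networks. It also requires
$\Theta(\rho G^2\Delta\eps^{-4})$ computation steps, and MCS attains the communication and
computation bounds together. Local computation therefore saves a factor of order $1/\eps$
in communication over the distributed subgradient method. No further saving is possible in
the worst case, even with exact proximal oracles.

Two questions remain. Our model uses one constant for nonsmoothness and noise. When the
noise is much larger, averaging over nodes can reduce the number of computation steps, and
its trade-off with communication is not determined here. The dependence on $\Delta$ for
Lipschitz objectives with $\Delta\gg L_f^2/\rho$ is also left open.

\end{document}
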